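\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\cvd}{\ \rule{0.5em}{0.5em}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\LI}{{\rm LI}}
\newcommand{\LS}{{\rm LS}}
\newcommand{\Mi}{\overline{M}_i}
\newcommand{\Ms}{\overline{M}^{*}_i}

\begin{document}

\title{{\bf A short proof of the equivalence between the causal
and conformal boundaries}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flores, Herrera and S\'anchez proved that the c-completion of a strongly
causal spacetime coincides with the accessible part of a conformal
completion, provided that the envelopment is chronologically complete and
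its boundary is regularly accessible. We give a shorter proof under the
same hypotheses. It rests on one statement: a sequence converges to a
future accessible point $z$ if and only if the past of $z$ is a limit, in
the sense of Harris, of the pasts of its terms. For arbitrary sequences,
this identifies the two topologies. For chronological chains, it computes
the Szabados relation, and so it also identifies the two point sets.
\end{abstract}

\tableofcontents

\section{Presentation of the results}

A strongly causal spacetime $M$ can be given a boundary in two classical
ways. The conformal boundary is read off from an open conformal embedding
$i:M\hookrightarrow M_0$. It is easy to compute, but it depends on $i$.
The causal boundary, or c-boundary, is intrinsic. It originates with
Geroch, Kronheimer and Penrose \cite{GKP}, and its present form combines
the relation of Szabados \cite{Sz}, the pairs of Marolf and Ross
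\cite{MR}, and the topology that Flores \cite{F} built from Harris' limit
operator $\hat L$ \cite{H}.

The main result of Flores, Herrera and S\'anchez on these two boundaries
\cite[Th.~4.16]{FHS} concerns the natural projection $\pi$ from the
c-completion to the accessible part of the conformal completion. If $i$
is chronologically complete and its boundary is regularly accessible,
then $\pi$ is an isomorphism of point sets, of topological spaces and of
chronologies. Later works rely on this theorem, see
\cite[Th.~3.6]{CFH} and \cite[Sect.~4]{Mu}, but we know of no second
proof of it in this generality.

The original proof contains four separate arguments by contradiction. A
limit curve shows that $\pi$ is well defined. Injectivity is obtained by
enlarging an unrelated past and future set to a related pair, which
produces almost closed timelike curves. A second limit curve gives the
continuity of $\pi$. That continuity, together with a choice of
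subsequences, gives the continuity of $\pi^{-1}$.

Our aim is to replace the four arguments by one. Let $P_z$ and $F_z$ be
the past and the future in $M$ of a point $z$ of the conformal
completion. We prove that, whenever $P_z\neq\emptyset$,
\begin{equation}\label{ekey}
x_n\rightarrow z\quad\Longleftrightarrow\quad P_z\in\hat L(P_{x_n}).
\end{equation}
This is already the topological assertion. It also contains the point set
assertion, because the Szabados relation is a special case of
$\hat L$-convergence. Indeed, if a past-directed chain $\{q_n\}$ tends to
$w$, then $P_z$ is maximal in the common past of $F_w$ exactly when
$P_z\in\hat L(P_{q_n})$, and by (\ref{ekey}) this means $z=w$. Thus the
c-completion is the set of pairs $(P_z,F_z)$, and $\pi^{-1}$ can be
written down at once. No maximal pairs have to be constructed, and no
property of the c-completion is used apart from its definition.

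Several ingredients are due to others. For points of $M$, (\ref{ekey}) is
a theorem of Harris \cite[Th.~2.3]{H}. The link between maximality in a
common past and $\hat L$-limits of chains underlies the notion of
endpoint in \cite[Defn.~3.1]{F}. Our two preparatory lemmas in Section
\ref{s3.1} are close to \cite[Lemma~4.6, Prop.~4.11]{FHS}, and the idea
of enlarging a past along a limit curve by timelike transitivity is also
taken from \cite{FHS}. What we add is the reduction of the whole theorem
to (\ref{ekey}), with a direct proof of the latter. None of the results
just mentioned is assumed.

Section \ref{s2} contains the definitions and the standard facts that we
use. The proof occupies Sections \ref{s3.1}--\ref{s3.3}. The Appendix,
which the proof does not need, settles how a quantifier in the hypotheses
has to be read.

\section{Preliminaries}\label{s2}

Timelike curves in $M$ are smooth and, unless endpoints are specified,
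defined on an interval $[a,b)$. Each definition and statement has a time
dual, which is taken for granted. We need the following standard facts.
\begin{itemize}
\item[(S1)] In any spacetime $\ll$ is open, and $p\ll q\leq r$ implies
$p\ll r$. Each point has arbitrarily small convex neighborhoods, and the
causal relation of such a neighborhood is closed \cite[Ch.~14]{O}.
\item[(S2)] Each point of a strongly causal spacetime has arbitrarily
small {\em causally convex} neighborhoods $U$, that is, $p\leq r\leq q$
and $p,q\in U$ imply $r\in U$ \cite{MS}.
\item[(S3)] The indecomposable past sets (IPs) of $M$ are exactly the
sets $I^-[\gamma]$, where $\gamma$ is a future-directed timelike curve
\cite[Th.~2.1]{GKP}.
\end{itemize}

\subsection{Background on the c-completion}

A {\em past set} is a set $P\subset M$ with $P=I^-[P]$. It is an IP if it
is non-empty and is not the union of two strictly smaller past sets.
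Indecomposable future sets (IFs) are dual. The {\em common past} of
$F\subset M$ is
\[
\downarrow F=I^-[\{p\in M:\ p\ll q\ \hbox{for all}\ q\in F\}],
\]
and $\uparrow P$ is dual. For an IP $P$ and an IF $F$, the {\em Szabados
relation} $P\sim_S F$ means that $P$ is maximal among the IPs contained
in $\downarrow F$, and $F$ is maximal among the IFs contained in
$\uparrow P$. One writes $P\sim_S\emptyset$ when the IP $P$ is related to
no IF, and $\emptyset\sim_S F$ when the IF $F$ is related to no IP.

Given subsets $A_n\subset M$, let $\LI(A_n)$ be the set of points lying
in all but finitely many $A_n$, and $\LS(A_n)$ the set of points lying in
infinitely many. For an IP $P$,
\[
P\in\hat L(A_n)\quad\Longleftrightarrow\quad
P\subset\LI(A_n)\ \hbox{ and $P$ is a maximal IP in }\LS(A_n).
\]
The operator $\check L$ is defined in the same way with IFs.

\begin{definition}\label{dc} (c-completion.)
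The {\em c-completion} $\overline M$ is the set of all pairs $(P,F)$ with
$P\sim_S F$. Its chronology is
\[
(P,F)\,\overline{\ll}\,(P',F')\quad\Longleftrightarrow\quad
F\cap P'\neq\emptyset .
\]
Put $(P,F)\in L(\{(P_n,F_n)\})$ when $P\in\hat L(P_n)$ if
$P\neq\emptyset$, and $F\in\check L(F_n)$ if $F\neq\emptyset$. A subset
of $\overline M$ is closed for the {\em chronological topology} when it
contains $L(\varsigma)$ for each of its sequences $\varsigma$.
\end{definition}

\subsection{Envelopments and regular accessibility}

The notions below are those of \cite[Sect.~4]{FHS}. An {\em envelopment}
is an open conformal embedding $i:M\hookrightarrow M_0$, preserving time
orientation, into a strongly causal spacetime $M_0$. We regard $M$ as an
open subset of $M_0$. Its closure is denoted by $\Mi$ and carries the
topology induced from $M_0$.

The {\em endpoint} of a timelike curve $\gamma:[a,b)\rightarrow M$ is
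$\lim_{t\rightarrow b}\gamma(t)\in\Mi$, if this limit exists. The
envelopment is {\em chronologically complete} if every timelike curve in
$M$ has an endpoint. Endpoints of future-directed (resp.\ past-directed)
timelike curves are called {\em future} (resp.\ {\em past}) {\em
accessible}. The points of either kind form the set $\Ms\supset M$, and
$\partial_i^*M=\Ms\setminus M$.

For $x,y\in\Mi$, write $x\ll_i y$ if some continuous curve
$[a,b]\rightarrow\Mi$ from $x$ to $y$ is, on $(a,b)$, a future-directed
timelike curve in $M$. Write $x\leq_i y$ if $x=y$ or some curve in $\Mi$
from $x$ to $y$ is future-directed continuous causal in $M_0$. Put
\[
P_z=\{p\in M:\ p\ll_i z\},\qquad F_z=\{p\in M:\ z\ll_i p\}
\qquad (z\in\Mi).
\]

By (S1), applied near the two ends of a connecting curve, $\ll_i$ implies
the chronological relation of $M_0$, and on $M$ it agrees with $\ll$.
Moreover,
\begin{equation}\label{echr}
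x\ll_i y\quad\Longleftrightarrow\quad x\ll_i p\ll_i y\ \hbox{ for some }
p\in M\quad\Longleftrightarrow\quad F_x\cap P_y\neq\emptyset .
\end{equation}
Indeed, any interior point of a curve from $x$ to $y$ serves as $p$.
Conversely, given $p$, take interior points $p^-\ll p\ll p^+$ of the two
curves, join $p^-$ to $p^+$ in $M$, and round off the corners. In
particular, $P_z$ is the union of the sets $I^-[\gamma]$ over the
future-directed timelike curves $\gamma$ with endpoint $z$. So $z$ is
future accessible exactly when $P_z\neq\emptyset$.

\begin{definition}\label{dreg} (Regular accessibility.)
A future-directed timelike curve $\sigma$ in $M$ with an endpoint is {\em
deformably timelike} if, for each $t$, one has $\sigma(t)\ll_i w$ for all
$w$ in some neighborhood of that endpoint in $\Mi$. The boundary is {\em
regularly accessible} if each $z\in\partial_i^*M$ has the following two
properties and their time duals.
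\begin{itemize}
\item[(D)] {\em Timelike deformability.} For each future-directed
timelike curve $\gamma$ in $M$ with endpoint $z$ there is a deformably
timelike curve $\sigma$ with $I^-[\sigma]=I^-[\gamma]$.
\item[(T)] {\em Timelike transitivity.} There is a neighborhood $V$ of
$z$ in $\Mi$ such that $x\ll_i z\leq_i x'$ implies $x\ll_i x'$ for
$x,x'\in V$.
\end{itemize}
\end{definition}

\begin{remark}\label{rquant}
{\em In \cite[Defn.~4.10]{FHS} the condition on $\sigma$ is written for
its initial point. It is applied to every point of the curve, as above,
in the proofs of \cite[Prop.~4.11, Th.~4.16]{FHS}. This reading is
forced: with the initial point alone the theorem is false (see the
Appendix).}
\end{remark}

\subsection{A technicality on limit curves}

Only the local form of the usual limit curve argument is needed (compare
\cite[Prop.~3.31]{BEE}).

\begin{lemma}\label{llim}
Let $W$ be a neighborhood in $M_0$ of $z\in\Mi$. Suppose that
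$p_k\in M$, $p_k\rightarrow z$ and $p_k\ll_i y_k\notin W$. Then, along a
subsequence, there are points $r_k\in M$ with $r_k\ll_i y_k$ which
converge to a point $r\in W\setminus\{z\}$ with $z\leq_i r$.
\end{lemma}
{\it Proof.} Shrinking $W$, assume that it is convex and has coordinates
$(t,\xi)$, centered at $z$, in which future-directed causal vectors
satisfy $|d\xi|\leq 2\,dt$. Fix $\delta>0$ so that the compact box
$K=\{|t|\leq2\delta,\ |\xi|\leq3\delta\}$ lies in $W$. For large $k$ we
have $|t(p_k)|,|\xi(p_k)|<\delta$. The curve from $p_k$ to $y_k$ leaves
$K$, but stays in its interior until $t$ has increased by $\delta$. So it
has an initial arc $c_k:[0,\delta]\rightarrow K\cap M$ parametrized by
$t-t(p_k)$, and $r_k:=c_k(\delta)\ll_i y_k$.

These arcs are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, a
subsequence converges to a curve $c:[0,\delta]\rightarrow K\cap\Mi$ with
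$c(0)=z$ and $t(c(s))=s$. It is continuous causal, because the causal
relation of $W$ is closed. Take $r=c(\delta)$. \cvd

\section{Conformal completion vs c-completion}\label{s3}

\begin{convention}
{\em In Sections \ref{s3.1}--\ref{s3.3} the envelopment is
chronologically complete, its boundary is regularly accessible, and
$\gamma,\sigma$ denote future-directed timelike curves in $M$.}
\end{convention}

\subsection{The past of an accessible point}\label{s3.1}

The first lemma expresses the strong causality of $M_0$.

\begin{lemma}\label{lsq}
Let $\gamma$ have endpoint $z$, and let $x_n\rightarrow z$ in $\Mi$. If
\[
I^-[\gamma]\subset I^-[\sigma]\subset\LS(P_{x_n}),
\]
then $\sigma$ has endpoint $z$. In particular, curves with the same past
have the same endpoint.
\end{lemma}
{\it Proof.} Let $U$ be a causally convex neighborhood of $z$ in $M_0$,
and let $p\in U$ be a point of $\gamma$. By the first inclusion,
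$p\ll\sigma(s)$ for all sufficiently late $s$. By the second, each
$\sigma(s)$ satisfies $\sigma(s)\ll_i x_n$ for some $x_n\in U$. Hence
$\sigma(s)\in U$ for all sufficiently late $s$. For the last assertion
take $x_n=z$. \cvd

\smallskip

Thus every IP $I^-[\gamma]$ has a well-defined projection
$\hat\pi(I^-[\gamma])\in\Ms$, the endpoint of $\gamma$. The projection
$\check\pi$ of IFs is dual. The second lemma is the only place where (D)
and (T) are invoked.

\begin{lemma}\label{lpast}
Let $\gamma$ have endpoint $z$. Then:
\begin{itemize}
\item[(i)] If $p\in P_z$, then $p\in P_w$ for all $w\in\Mi$ near $z$.
\item[(ii)] $P_z=I^-[\gamma]$. So $z\mapsto P_z$ is a bijection from the
future accessible points onto the IPs, with inverse $\hat\pi$.
\item[(iii)] There is a neighborhood $W$ of $z$ in $M_0$ such that
$P_z\subset P_r$ whenever $z\leq_i r\in W$.
\end{itemize}
\end{lemma}
{\it Proof.} (i) For $z\in M$ this is the openness of $\ll$. Otherwise,
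$p$ lies in the past of some curve with endpoint $z$, and by (D) this
past is $I^-[\sigma]$ with $\sigma$ deformably timelike. By Lemma
\ref{lsq}, $\sigma$ ends at $z$. So $p\ll\sigma(t)\ll_i w$ for some $t$
and all $w$ near $z$.

(ii) We know that $I^-[\gamma]\subset P_z$. If $p\in P_z$, then (i) gives
$p\ll\gamma(t)$ for late $t$.

(iii) For $z\in M$, take $W\subset M$ causally convex in $M_0$. Then
$z\leq r$ in $M$, and (S1) applies. Otherwise, take $W$ with
$W\cap\Mi\subset V$, where $V$ is given by (T). For late $t$ we have
$\gamma(t)\in V$, and so $\gamma(t)\ll_i r$. Hence
$P_z=I^-[\gamma]\subset P_r$. \cvd

\subsection{A criterion for convergence}\label{s3.2}

\begin{proposition}\label{pkey}
Let $z$ be future accessible and let $\{x_n\}\subset\Mi$. Then
$x_n\rightarrow z$ if and only if $P_z\in\hat L(P_{x_n})$.
\end{proposition}
{\it Proof.} ($\Rightarrow$). Lemma \ref{lpast}(i) gives
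$P_z\subset\LI(P_{x_n})$. Suppose that an IP $I^-[\sigma]$ satisfies
$P_z\subset I^-[\sigma]\subset\LS(P_{x_n})$. Then $\sigma$ ends at $z$ by
Lemma \ref{lsq}, and $I^-[\sigma]=P_z$ by Lemma \ref{lpast}(ii). So $P_z$
is maximal.

($\Leftarrow$). Suppose that infinitely many $x_n$ lie outside a
neighborhood $W$ of $z$, which we may take as in Lemma \ref{lpast}(iii).
Choose $p_k\in P_z$ with $p_k\rightarrow z$. As
$P_z\subset\LI(P_{x_n})$, there are $n_1<n_2<\cdots$ with
$p_k\ll_i x_{n_k}\notin W$. Lemma \ref{llim} provides, along a
subsequence, points $r_k\in M$ such that
\[
r_k\ll_i x_{n_k},\qquad r_k\rightarrow r\in W\setminus\{z\},\qquad
z\leq_i r .
\]
Then
\[
P_z\ \subset\ P_r\ \subset\ \LI(P_{r_k})\ \subset\ \LS(P_{x_n}).
\]
The first inclusion is Lemma \ref{lpast}(iii), and it shows that $r$ is
future accessible. The second is Lemma \ref{lpast}(i) at $r$, and the
third follows from $r_k\ll_i x_{n_k}$. By Lemma \ref{lpast}(ii), $P_r$ is
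an IP different from $P_z$. This contradicts the maximality of $P_z$.
\cvd

\subsection{Main result}\label{s3.3}

The natural projection $\pi:\overline M\rightarrow\Ms$ is given by
\[
\pi((P,F))=\hat\pi(P)\ \hbox{ if }P\neq\emptyset,\qquad
\pi((P,F))=\check\pi(F)\ \hbox{ if }F\neq\emptyset .
\]
It is {\em well defined} if the two prescriptions agree whenever both
apply.

\begin{theorem}\label{tmain} {\rm (Flores, Herrera, S\'anchez
\cite[Th.~4.16]{FHS}.)}
For a chronologically complete envelopment $i:M\hookrightarrow M_0$ with
regularly accessible boundary:
\begin{itemize}
\item[a)] $\pi:\overline M\rightarrow\Ms$ is well defined and bijective.
\item[b)] $\pi$ is a homeomorphism.
\item[c)] $\pi$ is an isomorphism between the chronologies
$\overline{\ll}$ and $\ll_i$.
\end{itemize}
Its inverse is $\Phi(z)=(P_z,F_z)$.
\end{theorem}
{\it Proof.} a) Let $z$ be future accessible and $w$ past accessible.
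Take a past-directed timelike curve $\rho:[a,b)\rightarrow M$ with
endpoint $w$, so that $F_w=I^+[\rho]$, and put $q_n=\rho(t_n)$ with
$t_n\nearrow b$. The sets $P_{q_n}=I^-(q_n)$ decrease. So
$\LI(P_{q_n})$ and $\LS(P_{q_n})$ both equal their intersection $C$,
which consists of the points lying in the past of every point of $F_w$.
Since $\downarrow F_w=I^-[C]\subset C$, a past set is contained in
$\downarrow F_w$ if and only if it is contained in $C$. Therefore, by
Proposition \ref{pkey},
\[
P_z\hbox{ is a maximal IP in }\downarrow F_w
\ \Longleftrightarrow\ P_z\in\hat L(P_{q_n})
\ \Longleftrightarrow\ q_n\rightarrow z
\ \Longleftrightarrow\ z=w .
\]
Together with the dual statement, this yields
\[
P_z\sim_S F_w\quad\Longleftrightarrow\quad z=w .
\]
By Lemma \ref{lpast}(ii), every IP is some $P_z$ and every IF is some
$F_w$. Hence the only partner of an IP $P_z$ is $F_z$, also when
$F_z=\emptyset$, and dually. That is, $\overline M=\Phi(\Ms)$. By the
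same lemma, each non-empty component of $\Phi(z)$ projects to $z$. So
$\pi$ is well defined, and $\Phi$ is its inverse.

b) Let $z,x_n\in\Ms$. At least one of $P_z,F_z$ is non-empty, so
Proposition \ref{pkey} and its dual give
\begin{equation}\label{eL}
\Phi(z)\in L(\{\Phi(x_n)\})\quad\Longleftrightarrow\quad
x_n\rightarrow z .
\end{equation}
Thus, for $A\subset\Ms$, the set $\Phi(A)$ is closed if and only if $A$
is sequentially closed in $\Ms$. As $\Ms$ is metrizable, this means that
$A$ is closed.

c) This is (\ref{echr}). \cvd

\begin{remark}
{\em By b) and (\ref{eL}), a sequence $\varsigma$ converges to $(P,F)$ in
$\overline M$ only if $(P,F)\in L(\varsigma)$. So the proof also shows
that $L$ is of first order, in the sense of \cite[Defn.~3.10]{FHS}.}
\end{remark}

\subsection{Appendix: the quantifier in timelike deformability}

We justify Remark \ref{rquant}. Let $M_0$ be the cylinder obtained from
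the Minkowski plane $\LL^2$ by identifying $(t,x)$ with $(t,x+1)$. Let
$M$ be the image of the convex trapezoid
\[
T=\{(t,x):\ -3<t<0,\quad |t|/10<x<1-|t|/10\}.
\]
The projection is injective on $\overline T$, except that the two upper
corners $(0,0)$ and $(0,1)$ go to one point $z$. The envelopment is
clearly chronologically complete.

Two points of $\overline T$ which are chronologically related in $\LL^2$
are joined by a timelike curve through $T$: take the straight segment,
bent slightly inwards if it runs along a side. So, away from $z$, the
relation $\ll_i$ is that of $\LL^2$, and (D), (T) and their duals hold by
(S1). The point $z$ is not past accessible, and $z\leq_i x'$ forces
$x'=z$. Hence (T) and the duals of (D) and (T) hold trivially at $z$.

Two different IPs $P_0,P_1$ project to $z$, namely the pasts in $T$ of
the two upper corners. Each is generated by a straight segment starting
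at $p=(-2,1/2)$, and $p\ll_i w$ for every $w\in\Mi$ with $t(w)>-1$. So
(D) would hold at $z$ if only initial points were tested. However,
$\uparrow P_0=\,\uparrow P_1=\emptyset$, and therefore $(P_0,\emptyset)$
and $(P_1,\emptyset)$ are different points of $\overline M$ with the same
projection.

\end{document}
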